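\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\code}{code}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Hardness of reconstructing a word from its binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-deck of a word records how many times each word of length $k$ occurs in it as a subsequence. Angal et al.\ asked whether a binary word can be computed efficiently from its $k$-deck when this deck determines it. We show that it cannot, unless every problem in NP has a randomized algorithm running in time $\exp(N^{o(1)})$. With any instance of the exact cover problem, we associate a deck whose realizations are in bijection with the solutions of the instance. Recognizing decks and counting the words with a given deck are hard for the same reason.
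\end{abstract}

\maketitle

\section{Introduction}

The reconstruction of a word from its subsequences goes back to Kalashnik \cite{Kal} and is related to deletion channels and to the Prouhet--Tarry--Escott problem \cite{Man,Scott}. Most of the literature asks how long the subsequences must be for the word to be determined. We are concerned here with the cost of finding the word once it is determined.

We first fix the terminology. For two finite words $w$ and $z$, the \emph{binomial coefficient} $\binom wz$ is the number of occurrences of $z$ as a subsequence of $w$; see \cite[Chap.~6]{Lot}.

\begin{definition}
The \emph{$k$-deck} of a word $w\in\{a,b\}^*$ is the table of the $2^k$ integers $\binom wz$, $|z|=k$. Two words $u,v$ over a finite alphabet are \emph{$k$-equivalent}, written $u\sim_k v$, if $\binom uz=\binom vz$ whenever $|z|\le k$.
\end{definition}

For example, in both $abba$ and $baab$, the words $aa,ab,ba,bb$ occur $1,2,2,1$ times respectively. If $|z|\le k\le n=|w|$, double counting gives
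\begin{equation}\label{eq:down}
\binom{n-|z|}{k-|z|}\binom wz=\sum_{|y|=k}\binom yz\binom wy .
\end{equation}
So two words of length $n\ge k$ have the same $k$-deck if and only if they are $k$-equivalent.

The least $k$ for which all binary words of length $n$ have distinct $k$-decks is $O(\sqrt n)$ by \cite{KR,FK} and $\exp(\Omega(\sqrt{\log n}))$ by \cite{DS}. Reconstruction algorithms are known for other kinds of data, such as the set of subsequences of length about $n/2$ \cite{DE}, or binomial coefficients requested one at a time \cite{Fle,RR}. For decks, Angal et al.\ \cite[Section~5]{Angal} asked whether there is an efficient algorithm that receives the $k$-deck of a word, with $k$ large enough for this deck to determine the word, and returns the word.

We answer negatively, under a standard complexity assumption. The input has $2^k$ entries and the output has $n$ letters, so an efficient algorithm is one whose running time is polynomial in $n$ and $2^k$. Theorem~\ref{the:main} shows that such an algorithm would solve every problem in NP in randomized time $\exp(N^{o(1)})$ on inputs of size $N$. This would contradict the randomized version of the exponential time hypothesis \cite{IP}. The hard instances are binary words with $k\le(\log n)^6$.

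The reduction faces two obstacles. First, it has to write down the whole deck of a word that it does not know. The unknown bits are therefore stored as choices between two words that short subsequences cannot distinguish. Second, no unintended word may have the same deck, although the first requirement forces our words to contain many interchangeable factors. Most of the construction deals with this second point.

\begin{remark}
Our promise is that the given deck belongs to exactly one word. We do not treat the stronger promise that \emph{all} words of length $n$ have distinct $k$-decks, and we do not improve the bounds on that threshold. Some complexity assumption is needed, because a candidate word can be checked in time polynomial in $n$ and $2^k$.
\end{remark}

Section~\ref{sec:2} gathers the facts on $k$-equivalence that we need. In Section~\ref{sec:3}, we simulate a larger alphabet by Dyck words of bounded height and attach a family of words to an instance of the exact cover problem. In Section~\ref{sec:4}, we identify all the words having the corresponding deck and deduce the main theorem. Section~\ref{sec:5} treats recognition, counting and other ranges of $k$.

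\section{Basic results on $k$-equivalence}\label{sec:2}

The first two lemmas are elementary. Identities like the first one underlie the upper bounds in \cite{Scott,KR}. The second one pads a subword so as to pin down its occurrences; a padding with a similar effect is used in \cite{LRS}.

\begin{lemma}\label{lem:poly}
Let $z\in\{a,b\}^d$. To an occurrence of $z$ in a word, attach the $2d$ numbers of letters $a$ and of letters $b$ that precede each of its positions. Let $P$ be a polynomial of degree at most $e$ in these numbers. If $u\sim_{d+e}v$, then $P$ has the same sum over the occurrences of $z$ in $u$ and in $v$.
\end{lemma}

\begin{proof}
Let $\alpha_i,\beta_i$ be the numbers of letters $a,b$ in the gap just before the $i$th position of the occurrence. Then $P$ is a linear combination of products $\prod_i\binom{\alpha_i}{r_i}\binom{\beta_i}{s_i}$ with $\sum(r_i+s_i)\le e$. The sum of such a product over the occurrences of $z$ in $w$ is $\sum\binom{w}{y_1z_1\cdots y_dz_d}$, where $y_i$ ranges over the words with $r_i$ letters $a$ and $s_i$ letters $b$.
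\end{proof}

\begin{lemma}\label{lem:pin}
Let $u=u_0cu_1\cdots cu_s$, where the letter $c$ occurs in no $u_i$. If $v\sim_Ku$ and $K>s$, then $v=v_0cv_1\cdots cv_s$ with $v_i\sim_{K-s}u_i$ for all $i$.
\end{lemma}

\begin{proof}
The word $v$ has exactly $s$ letters $c$. If $c$ does not occur in $z$, then $\binom{u}{c^izc^{s-i}}=\binom{u_i}{z}$, and the same holds for $v$.
\end{proof}

Let $\rho(\ell)$ be the largest $K$ such that two distinct binary words of length $\ell$ are $K$-equivalent. This function is non-decreasing, since one can append the same letter to both words. We use the following theorem of Dud\'{\i}k and Schulman \cite{DS}.

\begin{theorem}\label{the:DS}
For every $K\ge2$, there is $\ell\le\exp(O(\log^2K))$ with $\rho(\ell)\ge K$.
\end{theorem}

We must also know that $\rho$ has no large jumps. The proof adapts a divisibility argument that is familiar for polynomials with a zero of high order at $1$; see \cite{Boyd}.

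\begin{lemma}\label{lem:jump}
For $\ell\ge2$, we have $\rho(\ell)<\bigl(\rho(\lceil\ell/2\rceil)+1\bigr)(2+\log_2\ell)$.
\end{lemma}

\begin{proof}
Put $d=\rho(\lceil\ell/2\rceil)+1$. Let $u\sim_Kv$ have length $\ell$, with $K\ge d(2+\log_2\ell)$. We show that $u=v$.

Fix $z$ with $|z|\le d$ and a subset $I$ of $\{1,\dots,|z|\}$. Let $S_u$ be the sum, over the occurrences $t_1<\dots<t_{|z|}$ of $z$ in $u$, of
$$\prod_{i\in I}(-1)^{t_i}=\sum_{(n_i)\in\mathbb N^I}(-2)^{\sum n_i}\prod_{i\in I}\binom{t_i}{n_i},$$
and define $S_v$ likewise. By Lemma~\ref{lem:poly}, the terms with $\sum n_i\le K-d$ contribute equally to $S_u$ and $S_v$. Hence $2^{K-d+1}$ divides $S_u-S_v$. As $|S_u-S_v|\le2\ell^d<2^{K-d+1}$, we get $S_u=S_v$.

The indicator of ``all $t_i$ are even'' is a linear combination of the above products of signs. So the subwords of $u$ and $v$ formed by the even positions are $d$-equivalent. They are equal by the choice of $d$. The same applies to the odd positions.
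\end{proof}

We finally recall the Magnus expansion \cite[Chap.~6]{Lot}. Let $\mu$ be the morphism from $\{a,b\}^*$ to the algebra $\mathbb Q\langle\langle A,B\rangle\rangle$ of non-commutative series given by $\mu(a)=1+A$ and $\mu(b)=1+B$. The coefficients of $\mu(w)$ are the numbers $\binom wz$. Let $O_d$ be the ideal of series with no term of degree less than $d$. Then $u\sim_kv$ if and only if $\mu(u)\equiv\mu(v)\bmod O_{k+1}$.

For two series $R,E$, define $R\cdot E$ as follows. In $R$, substitute for $A$ the operator $E\mapsto(1+A)E(1+A)^{-1}-E$, do likewise for $B$, and apply the result to $E$. This is an action of the algebra on itself, and
\begin{equation}\label{eq:action}
O_d\cdot O_e\subset O_{d+e},\qquad G\cdot E=GEG^{-1}
\end{equation}
for all $G$ in the group $\Gamma$ generated by $1+A$ and $1+B$. Ordinary products will never be written with a dot.

\begin{lemma}\label{lem:replace}
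Let $W=c_0u_1c_1\cdots u_mc_m$ and $W'=c_0u'_1c_1\cdots u'_mc_m$ be products of elements of $\Gamma$. Put $G_i=c_0u_1\cdots u_{i-1}c_{i-1}$ and $E_i=u'_iu_i^{-1}-1$. If all the $E_i$ belong to $O_e$, then
$$W'W^{-1}\equiv1+\sum_iG_i\cdot E_i\mod O_{2e}.$$
\end{lemma}

\begin{proof}
We have $W'=(1+G_1\cdot E_1)\cdots(1+G_m\cdot E_m)\,W$.
\end{proof}

Exchanging the roles of $u_i$ and $u'_i$ changes $E_i$ into $-E_i$ modulo $O_{2e}$.

\section{Encoding of exact covers}\label{sec:3}

An instance of the exact cover problem consists of subsets $S_1,\dots,S_N$ of a set $U$. An \emph{exact cover} is a vector $\xi\in\{0,1\}^N$ such that every element of $U$ lies in exactly one of the sets $S_v$ with $\xi_v=1$. We fix an instance with $|U|\le N$ and $N$ large, and we set
$$r=\lceil2\log_2N\rceil,\quad j=2r+3,\quad M=(j+1)^3,\quad H=3r+5,$$
$$K_0=(H+1)\bigl((3M+1)H+j+2\bigr).$$
Thus $K_0=O(\log^5N)$ and $2^r\ge N+(N+2)M$.

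\subsection{Dyck words of bounded height}

The \emph{height} of a word over $\{a,b\}$ is its number of letters $a$ minus its number of letters $b$. Let $\mathcal D$ be the set of non-empty words of height $0$ whose prefixes all have height in $\{0,\dots,H+1\}$.

\begin{definition}
Let $X=\{x_0,\dots,x_H\}$. For $w\in\mathcal D$, we put $\code(w)=x_{h_1}\cdots x_{h_m}$, where $h_i$ is the height reached just after the $i$th letter $b$.
\end{definition}

The map $\code$ is a bijection from $\mathcal D$ onto the set of words $x_{h_1}\cdots x_{h_m}$ with $h_m=0$ and $h_{i+1}\ge h_i-1$ for all $i$. It halves the length.

\begin{example}
The word $aaabbabb$ has code $x_2x_1x_1x_0$.
\end{example}

\begin{lemma}\label{lem:dyck}
Let $w\in\mathcal D$ and $w'\sim_Kw$, with $K\ge2H+5$. Then $w'\in\mathcal D$, and the codes of $w$ and $w'$ are $\lfloor K/(H+1)\rfloor$-equivalent.
\end{lemma}

\begin{proof}
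Sum the quantity $\prod_{i=0}^{H+1}(h-i)^2$ over all letters of a word, $h$ being the height just before the letter. The result is $0$ for $w$, hence for $w'$ by Lemma~\ref{lem:poly}. Since $w'$ also has height $0$, it belongs to $\mathcal D$.

In a word of $\mathcal D$, the height before a letter $b$ takes at most the $H+1$ values $1,\dots,H+1$. The indicator of each value is thus a polynomial of degree $H$ in this height. So a binomial coefficient of length $d$ of the code is the sum of a polynomial of degree $dH$ over the occurrences of $b^d$. We apply Lemma~\ref{lem:poly} again.
\end{proof}

From now on, a word over $X$ also denotes the element of $\Gamma$ obtained by setting
$$x_h=\mu(a)^{h+1}\mu(b)\mu(a)^{-h}.$$
The powers of $\mu(a)$ telescope, so that $\mu(w)=\code(w)$ for $w\in\mathcal D$. Put $Y_0=x_0-1$ and $Y_h=A^h\cdot Y_0$. Then $x_h=1+\sum_i\binom hiY_i$. In particular,
$$x_0=1+Y_0,\qquad x_1=1+Y_0+Y_1,\qquad x_2=1+Y_0+2Y_1+Y_2 .$$
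We give $Y_h$ the \emph{weight} $h+1$. The next lemma is a form of Lazard elimination \cite{Reu}.

\begin{lemma}\label{lem:free}
The algebra $\mathcal A$ of non-commutative series in $Y_0,\dots,Y_H$ embeds in $\mathbb Q\langle\langle A,B\rangle\rangle$. An element of $\mathcal A$ lies in $O_d$ if and only if all its monomials have weight at least $d$.
\end{lemma}

\begin{proof}
Use the free generators $A$ and $Z=A+B$. The homogeneous part of lowest degree of $Y_h$ is $[A,[A,\dots[A,Z]\dots]]$, of degree $h+1$. For the lexicographic order with $A>Z$, its largest monomial is $A^hZ$. The words $A^hZ$ form a prefix code. So the lowest parts of distinct monomials in the $Y_h$ have distinct largest monomials and are linearly independent.
\end{proof}

Let $\mathcal B\subset\mathcal A$ be the algebra of series in $Y_0,Y_1$. It contains the words over $\{x_0,x_1\}$ and their inverses. For $f\in\mathcal A$, we let $[f]_d$ denote its part of weight $d$. We let $\pi_d(f)$ denote the part of $f$ made of the monomials of weight at most $d$ whose last factor is $Y_2$.

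\begin{definition}
For $h\ge2$, the word $m_h=x_hx_{h-1}\cdots x_1$ is the \emph{marker of level $h$}. A product of markers and of letters $x_0,x_1$ is \emph{$s$-sparse} if, among any $s+1$ markers of the same level, the first and the last are separated by a marker of higher level. If $u_1,\dots,u_t$ only contain markers of level less than $h$, their \emph{join at level $h$} is
$$u_1m_{h_1}u_2m_{h_2}\cdots u_tm_{h_t},\qquad h_i=h+\nu_2(i),$$
where $\nu_2$ is the $2$-adic valuation.
\end{definition}

Between two equal values of $\nu_2$ there is a larger one. Hence, for $s\ge1$, a join of $s$-sparse words is $s$-sparse. Also, a sparse word followed by $x_0$ is the code of a word of $\mathcal D$. The \emph{gaps} of a word over $X$ are the possibly empty words over $\{x_0,x_1\}$ delimited by its other letters and by its two ends.

\begin{lemma}\label{lem:sparse}
Let $W$ be $s$-sparse, and let $W'\in X^*$ be $K$-equivalent to $W$, where $K'=K-(s+1)H$ is positive. Then the letters $x_h$, $h\ge2$, form the same sequence in $W$ and $W'$, and corresponding gaps are $K'$-equivalent.
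\end{lemma}

\begin{proof}
Let $h\ge2$. A factor of $W$ with no letter of index above $h$ contains at most $s+1$ letters $x_h$: at most $s$ from markers of level $h$, and at most one from the end of a higher marker. Apply Lemma~\ref{lem:pin} with $c=x_H$, then with $c=x_{H-1}$ in each of the pieces obtained, and so on down to $c=x_2$.
\end{proof}

\subsection{Definition of the pair $(g,g')$}

The unknown bits will be carried by two words $g,g'$ that depend only on $N$. Let $\ell$ be the least integer with $\rho(\ell)\ge K_0$. Let $\kappa$ be the largest integer such that two distinct words of $\{x_0,x_1\}^\ell$ are congruent modulo $O_\kappa$.

The pair $(x_0-1,x_1-1)$ is obtained from $(Y_0,Y_1)$ by an invertible linear change of variables. So two words over $\{x_0,x_1\}$ are $K$-equivalent if and only if they have the same coefficients on all monomials with at most $K$ factors $Y_0,Y_1$. These factors have weights $1$ and $2$, which gives $\rho(\ell)+1\le\kappa\le2\rho(\ell)+2$. Theorem~\ref{the:DS} and Lemma~\ref{lem:jump} now yield
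\begin{equation}\label{eq:kappa}
\ell\le\exp(O(\log^2K_0)),\qquad K_0<\kappa\le O(K_0\log^2K_0).
\end{equation}

\begin{definition}
Let $\mathcal C\subset\{x_0,x_1\}^\ell$ be a congruence class modulo $O_\kappa$ with at least two elements. By maximality of $\kappa$, the vectors $[h]_\kappa$, $h\in\mathcal C$, are pairwise distinct. Order them lexicographically. We let $g$ and $g'$ be the words giving the smallest and the second smallest vector. We put
$$D=g'g^{-1}-1\in\mathcal B\cap O_\kappa\qquad\text{and}\qquad k=\kappa+j .$$
\end{definition}

\begin{lemma}\label{lem:boolean}
If $h,h'\in\mathcal C$ and $[h]_\kappa+[h']_\kappa=[g]_\kappa+[g']_\kappa$, then $\{h,h'\}=\{g,g'\}$.
\end{lemma}

\begin{proof}
If neither word were $g$, the left-hand side would be at least $2[g']_\kappa$, which exceeds the right-hand side. So one word is $g$, and the other has the same vector as $g'$.
\end{proof}

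\subsection{Definition of the tags}

A \emph{tag} is a pair $\alpha=(p,p')$ of $3$-sparse words of the same length. We write $E_\alpha=p'p^{-1}-1$. The tag has \emph{order $e$} if $E_\alpha\in O_e$ and $\pi_e(E_\alpha)\neq0$. In that case, $\pi_e(E_\alpha)$ is its \emph{vector}.

\begin{lemma}\label{lem:tags}
For each $e\in\{j,j+1\}$, there are $2^r$ tags of order $e$ with linearly independent vectors. Their words have length $O(4^r)$ and markers of level at most $r+3$.
\end{lemma}

\begin{proof}
We use a variant of the Prouhet--Thue--Morse doubling. The pair $(x_1x_1x_1,\,m_2x_0)$ is a tag of order $3$ with vector $Y_2$.

Let $(p,p')$ be a tag of order $e\ge3$, let $E=p'p^{-1}-1$, and let $c$ be the marker of the first level above those already used. For $\sigma\in\{0,1\}$, put
$$P=p\,c\,x_0\,p'\,c\,p'\,c\,x_\sigma\,p,\qquad P'=p'\,c\,x_0\,p\,c\,p\,c\,x_\sigma\,p'.$$
These words are $3$-sparse. The four factors of $P$ that are replaced in $P'$ follow the prefixes $1$, $G_2=pcx_0$, $G_3=G_2p'c$ and $G_4=G_3p'cx_\sigma$. By Lemma~\ref{lem:replace}, $P'P^{-1}\equiv1+R\cdot E\bmod O_{2e}$, where $R=1-G_2-G_3+G_4$. Since $p\equiv p'\bmod O_3$,
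$$R\equiv(1-G_3)(1-G_2)+G_3pc\,(x_\sigma-x_0)\equiv\lambda Y_0^2+\sigma Y_1\mod O_3,$$
where $\lambda>0$ is the product of the lengths of $G_2$ and $G_3$.

By \eqref{eq:action}, $Y_0=x_0-1$ and $Y_1=x_1-x_0$ act on $E$ as the commutators $[Y_0,E]$ and $[Y_1,E]$, up to terms of higher weight. As $2e\ge e+3$, we obtain
$$P'P^{-1}-1\equiv\lambda[Y_0,[Y_0,E]]+\sigma[Y_1,E]\mod O_{e+3}.$$
Only the terms having $E$ on the right can end with $Y_2$. Hence $(P,P')$ is a tag of order $e+2$ with vector $(\lambda Y_0^2+\sigma Y_1)\,\pi_e(E)$.

After $r$ steps we have $2^r$ tags of order $j$, with vectors
$$(\lambda_rY_0^2+\sigma_rY_1)\cdots(\lambda_1Y_0^2+\sigma_1Y_1)\,Y_2,\qquad \sigma_1,\dots,\sigma_r\in\{0,1\}.$$
The $\lambda_i$ do not depend on the $\sigma_i$. So these vectors span the same space as the $2^r$ monomials of $\{Y_0^2,Y_1\}^rY_2$, and they are independent.

Finally, replace each such tag $(p,p')$ by $(p\,m_{r+3}\,p',\ p'\,m_{r+3}\,p)$. The same computation, now with $R=1-pm_{r+3}$, shows that the order becomes $j+1$ and that the vector is multiplied on the left by a non-zero multiple of $Y_0$.
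\end{proof}

To the elements $\omega\in U$ we assign distinct tags of order $j$ from this lemma. We write $E_\omega$ for the corresponding series and $\Delta_\omega=\pi_j(E_\omega)$ for their vectors.

\subsection{Definition of the words $W(\xi)$}

There are $\varepsilon_0,\dots,\varepsilon_{M-1}\in\{-1,0,1\}$, not all zero, such that
\begin{equation}\label{eq:PTE}
(1-x)^{j+1}\ \text{ divides }\ \sum_{t}\varepsilon_tx^t .
\end{equation}
This is the usual pigeonhole argument: the power sums of degrees $0,\dots,j$ of a subset of $\{0,\dots,M-1\}$ take at most $M^{(j+1)^2}<2^M$ values, so two subsets have the same ones. Since $\sum\varepsilon_t=0$, we can fix indices $t_+,t_-$ with $\varepsilon_{t_\pm}=\pm1$.

For each $v\in\{1,\dots,N\}$, we will choose a list $L_v$ of tags from Lemma~\ref{lem:tags}. It consists of the tags of the elements of $S_v$, of $2M$ further tags of order $j$, and of one tag of order $j+1$. We will also choose subsets $T_{v,0},\dots,T_{v,M-1}$ of $L_v$. For $T\subset L_v$, take from each tag $(p,p')$ of the list the word $p'$ if the tag is in $T$ and the word $p$ otherwise. Let $P_v(T)$ be the join of these words at level $r+4$.

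\begin{definition}
We put
$$W_v=\prod_{t=0}^{M-1}\Bigl(P_v(T_{v,t})\ \square_{v,t}\ m_{r+4}\ P_v(L_v\setminus T_{v,t})\Bigr),$$
where $\square_{v,t}$ is a \emph{slot} to be filled with a word of $\{x_0,x_1\}^\ell$. Let $W$ be the join of $W_1,\dots,W_N$ at level $2r+5$, followed by $x_0$.

Set $g_{v,t}=g'$ if $\varepsilon_t=-1$, and $g_{v,t}=g$ otherwise. The word $W(0)$ is obtained from $W$ by writing $g_{v,t}$ in each slot $\square_{v,t}$. For $\xi\in\{0,1\}^N$, the word $W(\xi)$ is obtained from $W(0)$ by exchanging $g$ and $g'$ in the slots with $\xi_v=1$ and $\varepsilon_t\ne0$.
\end{definition}

Since $N$ and $|L_v|$ are at most $2^r$, the markers of $W_v$ have level at most $2r+4$ and those of $W$ have level at most $H$. The word $W_v$ is made of $2M$ joins and $M$ further markers, so it is $3M$-sparse. Hence $W(\xi)$ is $3M$-sparse, and it is the code of a word $w(\xi)\in\mathcal D$. The words $w(\xi)$ are pairwise distinct. They have a common length $n$, with $N\le n\le N^{6+o(1)}$.

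Each slot stands between two markers, so the gap containing it consists of the letter $x_1$ followed by the content of the slot. Every other gap has length at most $5$.

Let $G_{v,t}$ be the prefix of $W(0)$ that precedes the slot $\square_{v,t}$, and put
$$R_v=\sum_t\varepsilon_tG_{v,t}.$$

\begin{lemma}\label{lem:frame}
The lists $L_v$ and the sets $T_{v,t}$ can be chosen so that the following hold.
\begin{enumerate}
\item[(i)] $R_v\equiv\sum_{\omega\in S_v}E_\omega\bmod O_{j+1}$ for all $v$.
\item[(ii)] If a rational combination $\sum c_{v,t}\pi_j(G_{v,t})$ lies in the span of the $\Delta_\omega$, then $c_{v,t}=\varepsilon_tc_{v,t_+}$ for all $v,t$.
\item[(iii)] The vectors $\pi_{j+1}(G_{v,t})$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $v=1,\dots,N$ in this order. When we reach $v$, the prefix $G$ of $W(0)$ that precedes $W_v$ is known. Let $V$ be the span of the $\Delta_\omega$ and of the $\pi_j(G_{v',t})$ with $v'<v$. Its dimension is at most $N+NM$. By Lemma~\ref{lem:tags}, we can take the $2M$ further tags of $L_v$ with vectors independent modulo $V$. We take the tag $\beta$ of order $j+1$ with a vector outside the span $V'$ of the $\pi_{j+1}(R_{v'})$, $v'<v$.

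If $\alpha=(p,p')$ has order $e$, then replacing a factor $p$ by $p'$ in a word adds $E_\alpha$ to it modulo $O_{e+1}$. Each of the $M$ blocks of $W_v$ uses both words of every tag of $L_v$ once, and $g\equiv g'\bmod O_{j+1}$. So all the blocks are congruent modulo $O_{j+1}$ to a series $F\in1+O_1$ that does not depend on the sets $T_{v,t}$. Therefore
\begin{equation}\label{eq:prefix}
G_{v,t}\equiv G\,F^t\,P_v(\emptyset)+\sum_{\alpha\in T_{v,t}}E_\alpha\mod O_{j+1}.
\end{equation}
Let $\widetilde V$ be the span of $V$ and of the $M$ vectors $\pi_j(GF^tP_v(\emptyset))$. Among the $2M$ further tags, we can select $\alpha_0,\dots,\alpha_{M-1}$ with vectors independent modulo $\widetilde V$. We fill the sets $T_{v,t}$ as follows.
\begin{itemize}
\item The tags of the elements of $S_v$ go into $T_{v,t_+}$.
\item The tag $\alpha_t$ goes into $T_{v,t}$. It also goes into $T_{v,t_-}$ if $\varepsilon_t=1$, and into $T_{v,t_+}$ if $\varepsilon_t=-1$.
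\item The tag $\beta$ goes either into $T_{v,t_+}$ or nowhere.
\end{itemize}
Modulo $O_{j+2}$, including $\beta$ adds $E_\beta$ to $G_{v,t_+}$. It does not affect the other $G_{v,t}$, because the opposite replacement is made later in the same block. Since $\pi_{j+1}(E_\beta)\notin V'$, one of the two options gives $\pi_{j+1}(R_v)\notin V'$, and we take it. At the end, the vectors $\pi_{j+1}(R_v)$ are thus linearly independent.

Expand a combination $\sum_tc_tG_{v,t}$ with \eqref{eq:prefix}. The coefficient of $E_{\alpha_t}$ is $c_t$, $c_t+c_{t_-}$ or $c_t+c_{t_+}$ according as $\varepsilon_t$ is $0$, $1$ or $-1$. These $M$ coefficients all vanish if and only if $c_t=\varepsilon_tc_{t_+}$ for all $t$. Moreover, $\sum\varepsilon_tF^t\in O_{j+1}$ by \eqref{eq:PTE}. Taking $c_t=\varepsilon_t$ gives (i).

Suppose that the conclusion of (ii) fails, and let $v$ be the largest index where it does. By (i), each index larger than $v$ contributes an element of the span of the $\Delta_\omega$. So $\sum_tc_{v,t}\pi_j(G_{v,t})$ belongs to the space $V$ of step $v$. As the vectors of the $\alpha_t$ are independent modulo $\widetilde V$, the $M$ coefficients above vanish. This contradicts the choice of $v$.

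Finally, assume that $\sum c_{v,t}\pi_{j+1}(G_{v,t})=0$. Applying $\pi_j$ and (ii), we can rewrite this relation as $\sum_vc_{v,t_+}\pi_{j+1}(R_v)=0$. So all the coefficients are zero, which proves (iii).
\end{proof}

\section{Words with a prescribed deck}\label{sec:4}

We fix the choices of Lemma~\ref{lem:frame} and define
$$\Theta=\Bigl(1+\sum_{\omega\in U}E_\omega\cdot D\Bigr)\,W(0).$$
This series in $A,B$ has integer coefficients, and its definition involves no exact cover. We show that the words $w$ with $\mu(w)\equiv\Theta\bmod O_{k+1}$ are exactly the words $w(\xi)$ where $\xi$ is an exact cover. We begin with the easier inclusion.

\begin{lemma}\label{lem:if}
If $\xi$ is an exact cover, then $\mu(w(\xi))\equiv\Theta\bmod O_{k+1}$.
\end{lemma}

\begin{proof}
We have $2\kappa>k$. Lemma~\ref{lem:replace}, then \eqref{eq:action} and Lemma~\ref{lem:frame}(i), give modulo $O_{k+1}$
$$W(\xi)W(0)^{-1}\equiv1+\sum_v\xi_v\,R_v\cdot D\equiv1+\sum_v\xi_v\sum_{\omega\in S_v}E_\omega\cdot D .$$
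Each $\omega\in U$ appears exactly once in the last sum.
\end{proof}

For the converse, we need to read off what happens in each slot. For $d<e$, let $\Pi_{d,e}$ be the projection of $\mathcal A$ that keeps only the monomials $yz$ where $y$ ends with $Y_2$ and has weight at most $d$, and $z$ is a monomial in $Y_0,Y_1$ of weight $e$. A monomial has at most one such factorization.

\begin{lemma}\label{lem:extract}
Let $d<e$ and $E\in\mathcal B\cap O_e$. If $R$ is a linear combination of elements of the group generated by $x_0,\dots,x_H$, then
$$\Pi_{d,e}(R\cdot E)=\pi_d(R)\,[E]_e .$$
\end{lemma}

\begin{proof}
We may assume that $R$ is a group element $G$. A monomial of $GEG^{-1}$ is a product $y_1z_1y_2$ of monomials of $G$, $E$ and $G^{-1}$, where $z_1$ has weight at least $e$. Suppose that $y_1z_1y_2=yz$ as above. If $y_2$ contained some $Y_h$ with $h\ge2$, then $y$ would contain $z_1$ and have weight larger than $d$. So $z_1y_2$ is a suffix of $z$. Comparing weights, we get $z_1=z$, $y_2=1$ and $y_1=y$. The claim follows because $G^{-1}$ has constant term $1$.
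\end{proof}

\begin{lemma}\label{lem:onlyif}
If $w\in\{a,b\}^*$ satisfies $\mu(w)\equiv\Theta\bmod O_{k+1}$, then $w=w(\xi)$ for some exact cover $\xi$.
\end{lemma}

\begin{proof}
We first show that $w$ differs from $w(0)$ only in the slots. Each $E_\omega\cdot D$ lies in $O_k$, so $w\sim_{k-1}w(0)$, and $k-1\ge K_0$. By Lemma~\ref{lem:dyck}, $w\in\mathcal D$, and $W'=\code(w)$ is $((3M+1)H+j+2)$-equivalent to $W(0)$. By Lemma~\ref{lem:sparse}, these two words differ only in their gaps, and corresponding gaps are $(j+2)$-equivalent. The gaps of length at most $5$ are therefore equal.

The gap of $W'$ corresponding to $x_1g_{v,t}$ follows a letter $x_2$. As $W'$ is a code, this gap has the form $x_1h_{v,t}$. Cancelling $x_1$, we get $h_{v,t}\sim_{j+2}g_{v,t}$. Thus $W'$ is obtained from $W$ by filling the slots with words $h_{v,t}\in\{x_0,x_1\}^\ell$, and
$$E_{v,t}:=h_{v,t}\,g_{v,t}^{-1}-1\in\mathcal B\cap O_{j+3}.$$

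Let $e$ be the largest integer not exceeding $\kappa$ such that all the $E_{v,t}$ lie in $O_e$. Then $e\ge j+3$. Lemma~\ref{lem:replace} and the hypothesis give
$$\sum_{v,t}G_{v,t}\cdot E_{v,t}\equiv\sum_{\omega}E_\omega\cdot D\mod O_{\min(2e,\,k+1)} .$$
If $d<e$ and $d+e\le k$, then $\Pi_{d,e}$ vanishes on this ideal. By Lemma~\ref{lem:extract},
\begin{equation}\label{eq:key}
\sum_{v,t}\pi_d(G_{v,t})\,[E_{v,t}]_e=\sum_\omega\pi_d(E_\omega)\,[D]_e .
\end{equation}
Since the factorization $yz$ is unique, \eqref{eq:key} is a family of linear relations, one for each monomial $z$ of weight $e$ in $Y_0,Y_1$.

Assume that $e<\kappa$. We may take $d=j+1$, and $[D]_e=0$. Lemma~\ref{lem:frame}(iii) forces $[E_{v,t}]_e=0$ for all $v,t$, contrary to the choice of $e$.

Hence $e=\kappa$. All the words $h_{v,t}$ then belong to $\mathcal C$, and
$$[E_{v,t}]_\kappa=[h_{v,t}]_\kappa-[g_{v,t}]_\kappa .$$
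Take $d=j$ in \eqref{eq:key}. Lemma~\ref{lem:frame}(ii) gives $[E_{v,t}]_\kappa=\varepsilon_t[E_{v,t_+}]_\kappa$. For $t=t_-$, this reads
$$[h_{v,t_+}]_\kappa+[h_{v,t_-}]_\kappa=[g]_\kappa+[g']_\kappa .$$
By Lemma~\ref{lem:boolean}, $h_{v,t_+}$ is $g$ or $g'$. Put $\xi_v=0$ in the first case and $\xi_v=1$ in the second. Then $[E_{v,t}]_\kappa=\xi_v\varepsilon_t[D]_\kappa$ for all $t$. A word of $\mathcal C$ is determined by its part of weight $\kappa$, so $W'=W(\xi)$.

Finally, $[D]_\kappa\ne0$, so \eqref{eq:key} and Lemma~\ref{lem:frame}(i) give
$$\sum_v\xi_v\sum_{\omega\in S_v}\Delta_\omega=\sum_{\omega\in U}\Delta_\omega .$$
The $\Delta_\omega$ are linearly independent. Hence $\xi$ is an exact cover.
\end{proof}

We now estimate the cost of the construction.

\begin{lemma}\label{lem:cost}
For large $N$, we have $k\le(\log N)^6\le(\log n)^6$. The integer $\kappa$ and the words $g,g'$ can be computed from $N$ in time $\exp(N^{o(1)})$. Given them, the integer $n$ and the coefficients of $\Theta$ of degree at most $k$ can be computed from the instance in time $\exp(O(\log^6N))$.
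\end{lemma}

\begin{proof}
By \eqref{eq:kappa}, $k=O(\log^5N\,(\log\log N)^2)$ and $\ell\le\exp(O((\log\log N)^2))=N^{o(1)}$. An exhaustive search among the words of length at most $\ell$ finds $\ell,\kappa,g,g'$ in time $2^{O(\ell)}$.

The signs $\varepsilon_t$ are found by exhaustive search in time $2^{O(M)}$. The tags are explicit. The choices of Lemma~\ref{lem:frame} require linear algebra on series truncated at weight $j+1$, and these have $2^{O(j)}=N^{O(1)}$ coefficients. Finally, $\Theta$ is a signed sum of $N^{O(1)}$ products of $N^{O(1)}$ factors $(1+A)^{\pm1}$, $(1+B)^{\pm1}$. Modulo $O_{k+1}$, it is computed in time $2^{O(k)}N^{O(1)}$.
\end{proof}

A \emph{reconstruction algorithm} receives integers $n\ge k$ and a table of $2^k$ integers. Whenever the table is the $k$-deck of exactly one word of $\{a,b\}^n$, it must return this word with probability at least $2/3$. Nothing is required on other inputs.

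\begin{theorem}\label{the:main}
Suppose that there is a reconstruction algorithm for the inputs with $k\le(\log n)^6$.
\begin{enumerate}
\item[(a)] If it runs in time $2^{O(k)}\exp(n^{o(1)})$, then every problem in NP has a randomized algorithm with one-sided error running in time $\exp(N^{o(1)})$ on inputs of size $N$.
\item[(b)] If it runs in time polynomial in $n$ and $2^k$, then, in addition, every problem in NP has circuits of size $\exp(O(\log^6N))$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to decide satisfiability. By the theorem of Valiant and Vazirani \cite{VV}, a randomized polynomial-time procedure transforms a Boolean formula into another one with the following properties. If the first is unsatisfiable, so is the second. Otherwise, with inverse polynomial probability, the second has exactly one satisfying assignment. Introducing one variable per gate, we may assume that it is a conjunction of clauses with at most three variables.

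We use the standard translation into exact cover. Let $U$ have one element for each variable $x$, one for each clause $C$, and two elements $(C,x,0)$, $(C,x,1)$ for each variable $x$ of $C$. For each variable $x$ and each $\tau\in\{0,1\}$, take the set formed by $x$ and all the elements $(C,x,1-\tau)$. For each clause $C$ and each satisfying assignment $\tau$ of its variables, take the set formed by $C$ and the elements $(C,x,\tau(x))$. Exact covers correspond bijectively to satisfying assignments.

To make the number $N$ of sets large and at least $|U|$, add two new elements, one set containing both, and as many copies as needed of the singleton formed by the first. This does not change the number of exact covers.

Compute $n$, $k$ and $\Theta$ modulo $O_{k+1}$. Run the reconstruction algorithm, within its time bound, on the coefficients of degree $k$ of $\Theta$. Accept if it returns a word $w$ with $\mu(w)\equiv\Theta\bmod O_{k+1}$. By Lemma~\ref{lem:onlyif}, we never accept when there is no exact cover.

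Suppose that there is exactly one exact cover $\xi$. By Lemma~\ref{lem:if}, the table is the $k$-deck of $w(\xi)$. Any word of length $n$ with this deck is $k$-equivalent to $w(\xi)$ by \eqref{eq:down}, and so equals $w(\xi)$ by Lemma~\ref{lem:onlyif}. We thus accept with probability at least $2/3$.

Polynomially many repetitions decide satisfiability. Since $n\le N^{6+o(1)}$, Lemma~\ref{lem:cost} gives (a). For (b), we hardwire $\kappa,g,g'$, which depend only on $N$. After reducing the error probability by repetition, we also hardwire a choice of random bits that works for all inputs of the given size.
\end{proof}

\section{Extension to other problems and other values of $k$}\label{sec:5}

Lemmas~\ref{lem:if} and~\ref{lem:onlyif} describe all the realizations of a table, whatever their number. They therefore apply to two further problems, and no randomness is needed.

\begin{corollary}
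Suppose that one can decide, in deterministic time polynomial in $n$ and $2^k$, whether a given table is the $k$-deck of a binary word of length $n$. Then every problem in NP can be solved in deterministic time $\exp(N^{o(1)})$. If one can count these words within such a polynomial time bound, then every function in \#P can be computed in deterministic time $\exp(N^{o(1)})$.
\end{corollary}

\begin{proof}
Translate a formula into an exact cover instance as above, which preserves the number of solutions, and compute $\Theta$. Test whether its coefficients of degree at most $k$ satisfy the relations \eqref{eq:down}. If they do not, there is no exact cover, by Lemma~\ref{lem:if}. If they do, a word $w$ of length $n$ has the part of degree $k$ of $\Theta$ as its deck if and only if $\mu(w)\equiv\Theta\bmod O_{k+1}$. Such words are in bijection with the exact covers.
\end{proof}

The relation between $k$ and $n$ can be moved in both directions.

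\begin{remark}
Replace the last letter $x_0$ of $W$ by $x_0^{2^k}$. The last gap becomes $x_1x_0^{2^k}$, which is $2$-equivalent to no other word, so Lemmas~\ref{lem:if} and~\ref{lem:onlyif} remain valid. We now have $k\le\log_2n$, and the deck has size polynomial in $n$. Both conclusions of Theorem~\ref{the:main} therefore follow from a reconstruction algorithm that runs in time $n^{O(1)}$ on the inputs with $k\le\log_2n$.
\end{remark}

\begin{remark}
Lemmas~\ref{lem:if} and~\ref{lem:onlyif} also remain valid if $K_0$ is replaced by a larger integer. With $K_0=\lceil\exp\sqrt{\log N}\rceil$, the estimates \eqref{eq:kappa} give $n=N^{O(1)}$ and $k=\exp(\Theta(\sqrt{\log n}))$. This is the scale of the largest $k$ for which distinct words of length $n$ with the same $k$-deck are known. An efficient reconstruction algorithm in this range would give circuits of size $\exp(N^{o(1)})$ for every problem in NP.
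\end{remark}

\end{document}
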